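\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\vm}{v_{\min}}
\newcommand{\one}{\mathbf 1}
\title{Sharp probabilities of presence in homogeneous fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the probability that a conservative homogeneous fragmentation has, at time $t$, a fragment whose size stayed between $ae^{-vr}$ and $be^{-vr}$ for all $r\le t$. Krell and Rouault found its exponential rate of decay in the subcritical case, under an absolute continuity assumption. We remove that assumption, give an asymptotic equivalent, and treat the critical case. We then give an equivalent that remains valid when $b\to\infty$ and $v$ approaches the rate of the largest fragment, jointly with $t\to\infty$. It describes a transition from decay in $\exp(-ct^{1/3})$ to exponential decay. For $b=\infty$ it gives exact equivalents of the critical and near-critical survival probabilities, of a kind previously obtained for branching Brownian motion.
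\end{abstract}

\noindent{\bf A.M.S. Classification.} 60J80, 60J25, 60G51.

\section{Introduction and main results}

We first recall the model; see \cite{Bfrag} for its construction. In a conservative homogeneous fragmentation, a unit mass breaks into fragments that evolve independently. A fragment of mass $m$ is replaced by fragments of masses $ms_1\ge ms_2\ge\cdots$ at rate $\nu(ds)$. The dislocation measure $\nu\ne0$ is carried by $\{\sum s_i=1,\ s_1<1\}$ and satisfies $\int(1-s_1)\nu(ds)<\infty$. The fragment containing a uniformly tagged point has mass $e^{-\xi_t}$, where $\xi$ is a driftless subordinator with L\'evy measure $\Lambda$ and Laplace exponent
\[
\kappa(q)=\int\Big(1-\sum_is_i^{q+1}\Big)\nu(ds)=\int(1-e^{-qj})\Lambda(dj).
\]
As in \cite{KR}, $\kappa$ is supposed finite near $0$; this serves only to quote \cite{BHK}. Let $\bar p>0$ solve $\kappa(p)=(p+1)\kappa'(p)$, and set
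\[
\theta=\bar p+1,\qquad \vm=\kappa'(\bar p),\qquad D=-\kappa''(\bar p)/2 .
\]

Let $v>0$ and $0<a<1<b\le\infty$. A fragment at time $t$ is \emph{good} if, for every $r\le t$, its ancestor at time $r$ has mass in $(ae^{-vr},be^{-vr})$. Denote the set of good fragments by $G_{v,a,b}(t)$. Put $x_0=\log(1/a)$ and $\beta=\log(b/a)$. Let $W^{(q)}$ be the scale functions of $vt-\xi_t$ (Section \ref{levy}). For $b<\infty$ define
\[
\rho=\rho_\beta=\inf\{q\ge0:W^{(-q)}(\beta)=0\}.
\]
Krell \cite{K} determined the growth of $G_{v,a,b}(t)$ for $v>\rho$. The main theorem of Krell and Rouault \cite[Theorem 1.2]{KR} states that, for $v<\rho$,
\begin{equation}\label{KR}
t^{-1}\log\PP(G_{v,a,b}(t)\ne\emptyset)\longrightarrow v-\rho .
\end{equation}
Both results use Assumption A of \cite{KR}: the absolutely continuous part of $\nu(s_1\in\cdot)$ has infinite mass near $1$.

Our first theorem requires only $\Lambda((0,\beta))>0$. If this fails, no piece of a dislocation is good and $G_{v,a,b}(t)$ is empty for $vt\ge\log b$. On $(0,\beta)$ let
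\[
\varphi(x)=e^xW^{(-\rho)}(x),\qquad \hat\varphi(x)=c\,e^{-x}W^{(-\rho)}(\beta-x),
\]
where $c$ is chosen so that $\int\varphi\hat\varphi=1$. Both functions are zero elsewhere.

\begin{theo}\label{fixed}
Let $b<\infty$ and $\Lambda((0,\beta))>0$. Then $0<\rho<\infty$, and the following hold as $t\to\infty$.
\begin{enumerate}
\item If $v<\rho$ and $\Lambda|_{(0,\beta)}$ is carried by no lattice $d\mathbb Z$, there is $K\in(0,\infty)$ such that
\[
\PP(G_{v,a,b}(t)\ne\emptyset)\sim Ke^{(v-\rho)t}.
\]
If $\Lambda|_{(0,\beta)}$ is lattice with span $d$, this holds with $K$ replaced by a function $K(t)$ of period $d/v$, bounded away from $0$ and $\infty$.
\item If $v=\rho$, then $\PP(G_{v,a,b}(t)\ne\emptyset)\sim\varphi(x_0)/(\Sigma t)$, where
\[
\Sigma=\int_0^\beta\hat\varphi(x)\int\sum_{i<j}\varphi(x+\log s_i)\varphi(x+\log s_j)\,\nu(ds)\,dx\in(0,\infty).
\]
\end{enumerate}
\end{theo}

When $v$ is close to $\vm$ and $b$ is large, exponential decay begins only after a time of order $\beta^3$. Our main result covers the periods before and after that time. For small $\eps=v-\vm$, let $L$ be the increasing function defined by
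\begin{equation}\label{ode}
\Big(\theta-\frac3{2L}\Big)L'=\frac{D\pi^2}{L^2}-\theta\eps,\qquad L(0)=2,
\end{equation}
and let $t_\beta\le\infty$ be the time at which $L$ reaches $\beta$. Note that $\theta\eps L^2<D\pi^2$ at all times.

\begin{theo}\label{wide}
Fix $a$. Let $t\to\infty$, $v\to\vm$ and $b\to\infty$ along a sequence, the value $b=\infty$ being allowed. Suppose that $\eps L(t\wedge t_\beta)^2$ is bounded below, which is automatic if $v\ge\vm$. Suppose also that
\[
\text{either}\quad\beta-L(t)\to\infty\quad\text{or}\quad\beta^3(\rho-v)\to\infty .
\]
Then
\begin{equation}\label{main}
\PP(G_{v,a,b}(t)\ne\emptyset)\sim\Gamma(a)\exp\big\{-\theta L(t\wedge t_\beta)+(v-\rho)(t-t_\beta)^+\big\}.
\end{equation}
The last term is zero if $t\le t_\beta$. The constant $\Gamma(a)\in(0,\infty)$ depends only on $a$ and $\nu$ and is given in \eqref{Gamma}.
\end{theo}

\begin{cor}\label{cor}
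\begin{enumerate}
\item For $v=\vm$, \eqref{main} holds however $t$ and $b$ tend to infinity. The factor $K$ of Theorem \ref{fixed} is then of exact order $b^{-2\theta/3}$ as $b\to\infty$.
\item As $t\to\infty$,
\[
\PP(G_{\vm,a,\infty}(t)\ne\emptyset)\sim e^{-3/4}\,\Gamma(a)\exp\{-(3\pi^2\theta^2Dt)^{1/3}\}.
\]
\item As $v\downarrow\vm$,
\[
\PP(G_{v,a,\infty}(t)\ne\emptyset\text{ for all }t)\sim\Gamma(a)\exp\Big\{-\pi\sqrt{\theta D/(v-\vm)}\Big\}.
\]
\end{enumerate}
\end{cor}

Theorem \ref{fixed} is an analogue of Kolmogorov's estimates for Galton--Watson processes. Such estimates are known for branching Markov processes whose normalized mean semigroup converges uniformly \cite{AH,HHKW,HKMPR}. In particular, part 2 follows from \cite[Theorem 1]{HKMPR} whenever the hypotheses of that paper can be checked. They fail for finitely supported $\nu$, since the semigroup is then atomic whereas its eigenmeasure has a density. Branching Brownian motion in a near-critical strip is studied in \cite{HHK}.

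The case $b=\infty$ is the killed fragmentation of Knobloch and Kyprianou \cite{KK}, who determined when it survives. For branching Brownian motion the problem goes back to Kesten \cite{Kes}. There, the analogue of Corollary \ref{cor}.2 was proved up to constants in \cite{BBS2} and exactly by Maillard and Schweinsberg \cite{MS}, whose constant also contains $e^{-3/4}$. The analogue of part 3 is due to Berestycki, Berestycki and Schweinsberg \cite{BBS1}. For branching random walks, the results we know concern the logarithm of the probability. Its leading term is found in \cite{AJ} for part 2 and in \cite{GHS} for part 3, and B\'erard and Gou\'er\'e \cite{BG} reduce the error in the latter to $O(|\log\eps|)$. We know of no earlier exact equivalent in these two problems for a model with jumps, nor of a formula joining the regimes as in \eqref{main}. Theorem \ref{wide} does not treat $b\to\infty$ at a fixed speed $v<\vm$, or the final regime of wide strips with $\rho-v=O(\beta^{-3})$.

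Here is the method. Theorem \ref{fixed} uses the returns of the tagged fragment to its initial level, together with a Harnack inequality that comes from the absence of upward jumps. For Theorem \ref{wide} we approximate the probability of presence by a product of a scale function, a sine arch and a travelling wave. Matching a sine arch with a wave is the heuristic of Derrida and Simon \cite{DS}, and sub- and supersolutions were applied to it in \cite{BG}. Perturbing a front by a shift and a small corrector goes back to Fife and McLeod \cite{FM}. We carry the approximation to an order at which an arbitrarily small shift gives a sub- or a supersolution, and this determines the constant.

Section 2 collects the tools on fragmentations and L\'evy processes. Section 3 describes the three profiles. The proofs are in Section 4, the theorems first and the auxiliary statements afterwards. Section 5 derives Corollary \ref{cor}.

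\section{Background on fragmentations and L\'evy processes}

\subsection{Heights and the probability of presence}

The \emph{height} of a fragment of mass $m$ at time $t$ is $vt+\log(m/a)$. A fragment is good when its line of heights stays in $(0,\beta)$. Let $u_t(x)$ be the probability that a fragment of height $x$ has a good descendant $t$ units of time later, with $u_t=0$ off $(0,\beta)$. It is nonincreasing in $t$, and $\PP(G_{v,a,b}(t)\neq\emptyset)=u_t(x_0)$.

Under $\bP_x$ the tagged height is $Y_t=x+vt-\xi_t$. Put $T_y=\inf\{t>0:Y_t\notin(0,y)\}$ and $T=T_\beta$. Tagging is size-biased sampling, so the expected sum of $f$ over the heights of the good fragments is
\[
P_tf(x)=e^{x+vt}\,\bE_x[e^{-Y_t}f(Y_t);\,t<T].
\]
Write $f_i=f(x+\log s_i)$, with $f_i=0$ if $s_i=0$, and define
\[
\mathcal Af(x)=vf'(x)+\int\Big(\sum_if_i-f(x)\Big)d\nu,\qquad
N(f)(x)=\int\Big(\sum_if_i-1+\prod_i(1-f_i)\Big)d\nu .
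\]
We apply $N$ only to $[0,1]$-valued functions. The derivative of its integrand in $f_i$ lies in $[0,\sum_{j\ne i}f_j]$, and $\sum_{i\ne j}s_is_j\le2(1-s_1)$. Hence $N$ is nonnegative and monotone. Moreover, if $\theta'\ge1$, and if $f\vee\tilde f\le Ae^{\theta'\cdot}$ and $|f-\tilde f|\le A'e^{\theta'\cdot}$ on $(-\infty,x]$, then
\begin{equation}\label{lip}
|N(f)(x)-N(\tilde f)(x)|\le CAA'e^{2\theta'x}.
\end{equation}

For $0\le r\le t$ we have, on $(0,\beta)$,
\begin{equation}\label{duh}
u_t=P_ru_{t-r}-\int_0^rP_{r'}N(u_{t-r'})\,dr'.
\end{equation}
To see this, count the fragments at time $r$ that have a good descendant at time $t$. The mean count is $P_ru_{t-r}$. As $r$ grows, the count increases by $(n-1)^+$ at each dislocation in which $n$ pieces have such a descendant. The conditional mean of $(n-1)^+$ is the integrand of $N(u_{t-r})$, so the compensation formula gives \eqref{duh}.

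Take $r=t$ in \eqref{duh} and use the strong Markov property of $Y$. For every stopping time $\tau'\le t$ we obtain
\begin{equation}\label{stop}
u_t(x)=e^x\bE_x\Big[e^{v\tau'-Y_{\tau'}}u_{t-\tau'}(Y_{\tau'})\one_{\{\tau'<T\}}-\int_0^{\tau'\wedge T}e^{vr-Y_r}N(u_{t-r})(Y_r)\,dr\Big].
\end{equation}

We shall use the following form of the product martingale argument.

\begin{lem}\label{comp}
Let $\bar x:[t_0,t]\to(0,\infty)$ be continuous, with $\bar x\le\beta$. On $\{(r,x):x\le\bar x(r)\}$ let $f$ be locally Lipschitz, $O(e^x)$, and $C^1$ where $x>0$. Put $U=(f\vee0)\wedge1$ and, for $0<x<\bar x(r)$,
\[
\mathcal RU=\one_{\{0<f<1\}}(\partial_rf-v\partial_xf)-\int\Big(1-\prod_i(1-U_i)-U\Big)d\nu .
\]
\begin{enumerate}
\item If $\mathcal RU\le0$, and $U=0$ for $x\le0$ and for $x=\bar x(r)$, then $u_{t-t_0}\ge U(t,\cdot)$ on $(0,\bar x(t))$.
\item If $\mathcal RU\ge0$, $U=1$ for $x=\bar x(r)$, and $U(t_0,\cdot)\ge u_{t_1}$, then $u_{t-t_0+t_1}\le U(t,\cdot)$ on $(0,\bar x(t))$.
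\end{enumerate}
\end{lem}

\subsection{L\'evy processes}\label{levy}

The Laplace exponent of $Y$ is $\psi(z)=vz-\kappa(z)$. The function $W^{(q)}$ vanishes on $(-\infty,0)$ and has Laplace transform $1/(\psi-q)$. We take the following facts from \cite[Chapter 8]{Kyp}. For $x\ge0$, $W^{(q)}(x)$ is jointly continuous and is entire in $q$. Also $W^{(q)}(0)=1/v$ and $W^{(q)}=W+qW*W^{(q)}$, where $W=W^{(0)}$. For $q\ge0$ and $0\le x<y$,
\begin{align}
\bE_x[e^{-qT_y};Y_{T_y}=y]&=W^{(q)}(x)/W^{(q)}(y),\label{exit}\\
\bE_x\int_0^{T_y}e^{-qt}f(Y_t)\,dt&=\int_0^y\Big(\frac{W^{(q)}(x)W^{(q)}(y-z)}{W^{(q)}(y)}-W^{(q)}(x-z)\Big)f(z)\,dz.\label{res}
\end{align}
By Landau's theorem \cite[Theorem II.5b]{Wid}, the Laplace transform of a positive measure is singular at its abscissa of convergence. Both identities therefore extend to $q>-\rho_y$, and
\begin{equation}\label{mom}
\sup_{0<x<y}\bE_xe^{qT_y}<\infty\qquad(q<\rho_y).
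\end{equation}
Since $W^{(-q)}(0)=1/v$, we have $\rho_y\to\infty$ as $y\to0$.

Write $\lambda=v-\rho$. The next lemma replaces the results of Bertoin \cite{B97} and Lambert \cite{Lam} used in \cite{KR}, which assume absolutely continuous marginals. See \cite{NY} for a related use of analyticity.

\begin{lem}\label{spec}
Let $\beta<\infty$, $\Lambda((0,\beta))>0$ and $x,y\in(0,\beta)$.
\begin{enumerate}
\item The probability $c(x,y)=\bP_x(Y_t=y\text{ for some }0<t<T)$ is positive.
\item We have $0<\rho<\infty$, and $W^{(-\rho)}>0$ on $[0,\beta)$.
\item The first return time $\tau$ to $x$ satisfies $\bE_x[e^{\rho\tau};\tau<T]=1$, and $\bE_xe^{q(\tau\wedge T)}<\infty$ for some $q>\rho$.
\item We have $P_t\varphi=e^{\lambda t}\varphi$, and $\int\hat\varphi P_tf=e^{\lambda t}\int\hat\varphi f$ for bounded $f$. If $f$ is bounded and $P_tf=e^{\lambda t}f$ a.e.\ for each $t$, then $f$ is a.e.\ a multiple of $\varphi$.
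\end{enumerate}
\end{lem}

\section{Three profiles and their asymptotic behavior}

\subsection{The centered process and its scale function}

Let $\Lambda_*(dj)=e^{-\bar pj}\Lambda(dj)$, and let $\varpi(dj)=\vm^{-1}\Lambda_*((j,\infty))\,dj$ on $(0,\infty)$. This is a probability measure with exponential moments of all orders below $\bar p$. The operator
\begin{equation}\label{gen}
\G f(y)=\vm f'(y)+\int(f(y-j)-f(y))\Lambda_*(dj)=\vm(f'-f'*\varpi)(y)
\end{equation}
generates a centered L\'evy process of variance $2D$, with Laplace exponent $\Psi(z)=\vm z-\kappa(\bar p+z)+\kappa(\bar p)$. Put $k=\kappa'''(\bar p)/(6D)>0$. If $f$ is smooth with bounded derivatives, Taylor's formula gives, with $\sigma=y/\ell$,
\begin{equation}\label{taylor}
\G[f(\cdot/\ell)](y)=D\ell^{-2}f''(\sigma)-kD\ell^{-3}f'''(\sigma)+O(\ell^{-4}).
\end{equation}
Since $\kappa(\bar p)=\theta\vm$,
\[
e^{-\theta y}\mathcal A(e^{\theta\cdot}f)=\G_\eps f:=\G f+\eps f'+\theta\eps f .
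\]
In the same way, the Esscher transform gives
\[
Q_tf(x):=e^{-\theta x}P_t(e^{\theta\cdot}f)(x)=e^{\theta\eps t}\,\bE^*_x[f(Y_t);t<T],
\]
where $Y_t-\eps t$ is the centered process under $\bP^*_x$. Let $p_t(x)$ be the probability that the centered process, started at $x+1$, stays positive until time $t$. It increases with $x$ and tends to $0$ as $t\to\infty$. For every $\beta$,
\begin{equation}\label{small}
e^{-\theta x}u_t(x)\le Q_t1(x)\le e^\theta p_t(x)\qquad\text{if }|\eps|t\le1 .
\end{equation}

The scale function of the centered process is $W_*(y)=\vm^{-1}\sum_{n\ge0}\varpi^{*n}([0,y])$. Stone \cite{St} proved that the renewal function of an absolutely continuous law with an exponential moment is $y/m_1+m_2/(2m_1^2)+O(e^{-\gamma y})$ for some $\gamma>0$, where $m_1,m_2$ are the first two moments. For $\varpi$ this reads
\begin{equation}\label{stone}
DW_*(y)=y+k+O(e^{-\gamma y}).
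\end{equation}

\subsection{The travelling wave}

Take $v=\vm$, and let $X_i(t)$ be the heights of all the fragments, starting from height $0$. By \cite[Theorems 1 and 2]{BHK}, $-\sum_iX_i(t)e^{\theta X_i(t)}$ converges a.s.\ to some $Z\in(0,\infty)$ (a result of Bertoin and Rouault), and
\[
\Phi_0(z)=1-\EE\exp(-e^{\theta z}Z)
\]
solves $\mathcal A\Phi_0=N(\Phi_0)$ on $\mathbb R$. The function $\Phi_0$ is smooth and increasing, takes values in $(0,1)$, and $e^{-\theta z}\Phi_0(z)$ is nonincreasing.

\begin{lem}\label{wave}
There are a translate $\Phi$ of $\Phi_0$ and a constant $\alpha>0$ such that
\[
\Phi(z)=\alpha e^{\theta z}(-z+\omega_1(z)),\qquad|\omega_1(z)|+|\omega_1'(z)|\le C_\gamma e^{\gamma z}\quad(z\in\mathbb R),
\]
for all small $\gamma>0$.
\end{lem}

These conditions determine $\Phi$ and $\alpha$. The constant of Theorem \ref{wide} is
\begin{equation}\label{Gamma}
\Gamma(a)=\alpha De^{\theta k}\,a^{-\theta}\,W_*(\log(1/a)).
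\end{equation}

\subsection{The sine arch}

Fix $\delta\in(0,\bar p/3)$ such that \eqref{stone} and Lemma \ref{wave} hold for $0<\gamma\le2\delta$. Set
\[
S(\sigma)=\pi^{-1}\sin(\pi\sigma),\qquad\Delta=\Delta_\ell(y)=e^{-\delta y}+e^{\delta(y-\ell)} .
\]

\begin{lem}\label{eig}
Let $\beta\to\infty$ with $\eps=O(\beta^{-2})$, and put $h(x)=De^{-\theta x}\varphi(x)$, so that $Q_th=e^{\lambda t}h$. Then
\[
\lambda=\theta\eps-D\pi^2\beta^{-2}+O(\beta^{-3}),\qquad h(x)=\beta S(x/\beta)+O(1)\quad\text{uniformly on }(0,\beta),
\]
and $h(x_0)\to DW_*(x_0)$.
\end{lem}

The following bounded function will absorb the error terms.

\begin{lem}\label{corr}
Given $M>0$, there are $c_0,C_0>0$ with the following property. For each $R\ge0$ and all large $\ell$ there is a Lipschitz function $\chi:(-\infty,\ell+R]\to[1,C_0]$ such that, for $0\le y\le\ell+R$ and $|\eps|\le M\ell^{-2}$,
\[
-\G_\eps\chi-M\ell^{-2}\chi\ge c_0e^{-\delta R}\Delta+\ell^{-2}\big(1-C_0S(y/\ell)\big).
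\]
On this range $\chi$ is smooth in $(\ell,y)$, and $\partial_\ell\chi=O(\Delta+\ell^{-1})$.
\end{lem}

The main estimate describes $u_t$ as long as $L(t)$ is below the upper barrier.

\begin{prop}\label{front}
Given $M_0$, there is $C$ such that the following holds for all small $\eta>0$ and all $R\ge0$ with $\alpha\eta e^{\theta R}\ge1$. Let $t\to\infty$ and $\eps\to0$, with $|\eps|L(t)^2\le M_0$ and $L(t)+R+2\le\beta$. Define $g$ by $u_t(x)=\alpha e^{\theta(x+k-L(t))}g(x)$.
\begin{enumerate}
\item Eventually,
$e^{-C\eta}DW_*(x_0-2\eta)-C\eta\le g(x_0)\le e^{C\eta}DW_*(x_0+2\eta)+C\eta$.
\item If $\beta=L(t)+R+2$, then $|g(x)-\beta S(x/\beta)|\le C\eta\,\beta S(x/\beta)+O(1)$ uniformly on $(0,\beta)$. The $O(1)$ may depend on $\eta$ and $R$.
\end{enumerate}
\end{prop}

\section{Proofs}

\subsection{Proof of Theorem \ref{fixed}}

Let $I(t)=\int\hat\varphi u_t$. We first show that, for each $x\in(0,\beta)$ and uniformly in $t$,
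\begin{equation}\label{harnack}
u_t(x)\asymp\|u_t\|_\infty\asymp I(t).
\end{equation}
Follow the tagged fragment until it reaches $y$, and use monotonicity in time. This gives $u_t(x)\ge c(x,y)u_t(y)$, so the values of $u_t$ at two fixed points are comparable. By \eqref{exit}, it also shows that $u_t/W$ is nonincreasing.

With positive probability $Y$ returns to $x_0$ during $[1,T)$, so $u_{t+1}(x_0)\ge cu_t(x_0)$. Hence $u_t(x_0)>0$, and $u_{(t-r)^+}(x_0)\le Ce^{c'r}u_t(x_0)$ for some $c'$ and all $r\geq0$. Choose $y\in(0,\beta)$ with $\rho_y>v+c'$. For $x<y$, apply \eqref{stop} at $t\wedge T_y$ and then \eqref{mom}:
\[
u_t(x)\le e^\beta\,\bE_x[e^{vT_y}u_{(t-T_y)^+}(y)]\le Cu_t(x_0).
\]
The monotonicity of $u_t/W$ extends this bound to $x\ge y$. It also gives $u_t\ge cu_t(x_0)$ on $(0,x_0]$. This proves \eqref{harnack}.

Integrating \eqref{duh} against $\hat\varphi$ shows that $I$ is absolutely continuous. With \eqref{lip} and \eqref{harnack} we get
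\begin{equation}\label{I}
I'=\lambda I-\int\hat\varphi N(u_t),\qquad 0\le N(u_t)\le CI(t)^2\quad\text{on }(0,\beta).
\end{equation}

\subsubsection{The case $v<\rho$}

By \eqref{I}, $I(t)\le I(0)e^{\lambda t}$, and then $I'/I-\lambda=O(I)$ is integrable. Thus $\tilde u(t)=e^{-\lambda t}u_t(x_0)$ stays between two positive constants.

Let $\tau$ be the first return time to $x_0$, and set $F(dt)=e^{\rho t}\bP_{x_0}(\tau\in dt,\tau<T)$. By Lemma \ref{spec}, $F$ is a probability measure with finite mean. Formula \eqref{stop} at $t\wedge\tau$ gives $\tilde u=z+\tilde u*F$, where
\[
|z(t)|\le Ce^{\rho t}\bP_{x_0}(\tau\wedge T>t)+C\int_0^te^{\rho r}\bP_{x_0}(\tau\wedge T>r)\,e^{\lambda(t-r)}dr .
\]
This bound decays exponentially, by Lemma \ref{spec}.3. Since $u_t(x_0)$ is monotone, $z=\tilde u-\tilde u*F$ has locally bounded variation. So $z$ is directly Riemann integrable. By the key renewal theorem \cite[XI.1]{Fel}, $\tilde u$ converges if $F$ is non-lattice. If $F$ has span $d'$, then $\tilde u(t)-K(t)\to0$ for a $d'$-periodic function $K$. The limit inherits the bounds on $\tilde u$.

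It remains to find the span of $F$. We have $v\tau=\xi_\tau$. If $\Lambda$ is infinite, $\xi_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sato}, so $F$ has none. If $\Lambda$ is finite, then on $\{\tau<T\}$ the variable $v\tau$ is a finite sum of jumps smaller than $\beta$. Conversely, for any $j\in(0,\beta)$, the path can drift into $(x_0\vee j,\beta\wedge(x_0+j))$, jump down by $j$, and drift back to $x_0$, which gives $v\tau=j$. Thus $\Lambda|_{(0,\beta)}$ is absolutely continuous with respect to the image of $F$ under $t\mapsto vt$. Therefore $F$ has span $d/v$ exactly when $\Lambda|_{(0,\beta)}$ has span $d$. \qed

\subsubsection{The case $v=\rho$}

We claim that $\nu(s_2>e^{-\beta})>0$. Otherwise there is at most one good fragment, and $u_t=P_t1\ge\varphi/\|\varphi\|_\infty$ for all $t$. But that fragment always follows the largest piece. Its height is then a nonzero L\'evy process, which leaves $(0,\beta)$ a.s. This contradiction proves the claim.

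It follows that $\Sigma>0$, and that $\int\hat\varphi N(f)>0$ whenever $f>0$ on $(0,\beta)$. If $I$ had a positive limit, then $u_\infty=\lim u_t$ would be positive by \eqref{harnack}. We would get $-I'\ge\int\hat\varphi N(u_\infty)>0$ for all $t$, which is impossible. So $I(t)\to0$.

The functions $f_t=u_t/I(t)$ are uniformly bounded, and $f_t/W$ is monotone. By Helly's theorem, every sequence of times tending to infinity has a subsequence along which $f_t$ converges pointwise to some $f$. Along it, \eqref{duh} and \eqref{I} give $u_{t+r}/I(t)\to P_rf$, so $P_rf\le f$. Both sides have integral $1$ against $\hat\varphi$, hence they agree a.e. Lemma \ref{spec}.4 gives $f=\varphi$ a.e. Since $f/W$ is monotone and $\varphi$ is continuous, $f=\varphi$ on all of $(0,\beta)$. Thus $f_t\to\varphi$.

Only the set $\{s_2>e^{-\beta}\}$, which has finite measure, contributes to $N(u_t)$, and it does so through at most $e^\beta$ pieces. Dominated convergence in \eqref{I} yields $(1/I)'\to\Sigma<\infty$. Hence $u_t(x_0)\sim\varphi(x_0)/(\Sigma t)$. \qed

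\subsection{Proof of Theorem \ref{wide}}

We may argue along subsequences. If $\beta-L(t)\to\infty$, apply Proposition \ref{front}.1 and let $\eta\to0$.

Suppose now that $\beta-L(t)$ is bounded above. The hypotheses give $\eps=O(\beta^{-2})$, $\lambda<0$ and $\beta^3|\lambda|\to\infty$, and Lemma \ref{eig} gives $\lambda=O(\beta^{-2})$. Fix $\eta$, and take $R$ as in Proposition \ref{front}, so large that $L(t)\ge\beta-R-1$. Define $t'$ by $L(t')=\beta-R-2$. Then $t'\to\infty$ and $t-t'\to\infty$. Write
\[
u_{t'+r}(x)=\alpha e^{\theta(x+k-L(t'))}g_r(x),\qquad N(u_{t'+r})(x)=\alpha e^{\theta(x+k-L(t'))}n_r(x).
\]
Below, $C'$ may depend on $\eta$ and $R$, whereas $C$ does not. By \eqref{duh}, Proposition \ref{front}.2 and Lemma \ref{eig},
\begin{equation}\label{gr}
g_r=Q_rg_0-\int_0^rQ_{r'}n_{r-r'}\,dr',\qquad|g_0-h|\le C\eta h+C'.
\end{equation}

\emph{A linear estimate.} Apply Lemma \ref{corr} with $\ell=\beta$, with $0$ in place of $R$, and with $M\ge\beta^2\max(|\eps|,2|\lambda|)$. Since $\beta S(x/\beta)\le h(x)+O(1)$, for large $\beta$ we obtain
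\[
2\lambda\chi-\G_\eps\chi\ge c_0\Delta-C_0\beta^{-3}h\quad\text{on }(0,\beta).
\]
As $\chi$ is positive at the exit point, Dynkin's formula gives
\[
e^{-2\lambda r}Q_r\chi\le\chi-\int_0^re^{-2\lambda r'}Q_{r'}(c_0\Delta-C_0\beta^{-3}h)\,dr' .
\]
Using $1\le\chi\le C_0$ and $Q_rh=e^{\lambda r}h$, we deduce that
\begin{equation}\label{lin}
Q_r1+c_0\int_0^re^{2\lambda(r-r')}Q_{r'}\Delta\,dr'\le C_0e^{\lambda r}\Big(1+\frac h{\beta^3|\lambda|}\Big).
\end{equation}

\emph{The nonlinear term.} From \eqref{gr} and \eqref{lin}, $g_r\le C'e^{\lambda r}(1+h)\le C'e^{\lambda r}(1+\beta-x)$. Hence $u_{t'+r}(x)\le C'e^{\lambda r}e^{(\theta-\delta)(x-\beta)}$. Since $\theta-\delta\geq1$ and $\theta-2\delta\geq\delta$, \eqref{lip} gives
\begin{equation}\label{nr}
n_r(x)\le C'e^{2\lambda r}e^{\delta(x-\beta)}.
\end{equation}
Insert this in \eqref{gr} and use \eqref{lin} again. Uniformly in $r\ge0$ and on $(0,\beta)$,
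\begin{equation}\label{unif}
|e^{-\lambda r}g_r-h|\le(C\eta+o(1))h+C'.
\end{equation}

\emph{Removing $C'$ at the starting point.} Let $r=t-t'$. Apply \eqref{duh} over a time interval of fixed length $r_0$, and use \eqref{unif} for $g_{r-r_0}$. During that interval the heights stay below $x_0+vr_0$, so by \eqref{nr} the integral term is $o(e^{\lambda r})$. With \eqref{small} we find
\[
\limsup|e^{-\lambda r}g_r(x_0)-h(x_0)|\le C\eta DW_*(x_0)+C'p_{r_0}(x_0).
\]
Let $r_0\to\infty$. Since $h(x_0)\to DW_*(x_0)$,
\[
\limsup\Big|\frac{u_t(x_0)}{\Gamma(a)\exp\{-\theta L(t')+\lambda(t-t')\}}-1\Big|\le C\eta .
\]
On $[t',t\wedge t_\beta]$ we have $L=\beta+O(1)$. There \eqref{ode} and Lemma \ref{eig} give $\theta L'=-\lambda+O(\beta^{-3})=-\lambda(1+o(1))$. As $L$ varies by at most $R+2$ on this interval,
\[
-\theta L(t')+\lambda(t\wedge t_\beta-t')=-\theta L(t\wedge t_\beta)+o(1).
\]
Letting $\eta\to0$ proves \eqref{main}. \qed

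\subsection{Proof of Proposition \ref{front}}

\subsubsection{An approximate solution}

Let $\eta<k$, and let $\zeta$ be a smooth even probability density supported in $[-\eta,\eta]$. Put
\[
w(y)=D(W_**\zeta)(y-k)=y+\omega_0(y).
\]
The function $w$ is smooth and nonnegative, and it vanishes for $y\le k-\eta$. By \eqref{stone}, $|\omega_0|+|\omega_0'|=O(e^{-\gamma y})$ on $\mathbb R$ for $0<\gamma\le2\delta$. Since $\G$ annihilates affine functions, \eqref{gen} and the wave equation give
\begin{equation}\label{layers}
\G\omega_0(y)=D\zeta(y-k),\qquad\G\omega_1(z)=\alpha^{-1}e^{-\theta z}N(\Phi)(z).
\end{equation}

For a constant $m\in[-1,1]$, write
\[
\ell=L(t)+m,\qquad\sigma=y/\ell,\qquad z=y-\ell,\qquad\mu=D\pi^2/\theta-\eps\ell^2 .
\]
In this step $t$ is any time at which $\ell$ is large and $|\eps|\ell^2\le M_0+1$. The constants in $O(\cdot)$ may depend on $M_0$, $\eta$ and $R$. Equation \eqref{ode} gives
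\begin{equation}\label{ell}
\ell'=\mu\ell^{-2}+O(\ell^{-3}),\qquad
\theta(\ell'+\eps)=D\pi^2\ell^{-2}+\big(2mD\pi^2+\tfrac32\mu\big)\ell^{-3}+O(\ell^{-4}).
\end{equation}
Let $A$ be the quadratic polynomial defined by
\begin{equation}\label{A}
A(0)=0,\qquad 2DA'(\sigma)=-\mu\sigma-\eps\ell^2-kD\pi^2 .
\end{equation}
Its coefficients are bounded, and their time derivatives are $O(\ell^{-3})$. Fix a smooth compactly supported $J_0\ge0$ equal to $S(\sigma)/(\sigma(1-\sigma))$ on $[-1/2,3/2]$. Note that $J_0(0)=J_0(1)=1$. Set $J=J_0(1+A/\ell)$ and
\[
V(t,y)=\Phi(z)\,\frac{w(y)}\ell\,J(\sigma).
\]

\begin{lem}\label{resid}
For large $\ell$ we have $0\le V<1$ on $y\le\ell+R$. For $0\le y\le\ell+R$,
\[
\frac{\partial_tV-\mathcal AV+N(V)}{\alpha e^{\theta z}}=-2mD\pi^2\ell^{-2}S(\sigma)-D\zeta(y-k)+O(\ell^{-3}+\Delta/\ell).
\]
On this range $V/(\alpha e^{\theta z})=\ell S(\sigma)+O(1)$, and for fixed $y$ this ratio tends to $w(y)$ as $\ell\to\infty$.
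\end{lem}

We prove the lemma after completing the proof of the proposition. In both proofs we use the identity
\[
(\partial_t-\mathcal A)(e^{\theta z}f)=e^{\theta z}\mathcal Df,\qquad \mathcal Df:=\partial_tf-\theta\ell'f-\G_\eps f .
\]

\subsubsection{Sub- and supersolutions}

Choose $M$, depending only on $M_0$ and $\nu$, such that $|\eps|$ and $\theta\ell'$ are at most $M\ell^{-2}$. Take $\chi$ from Lemma \ref{corr}. Then
\begin{equation}\label{Dchi}
\mathcal D\chi\ge c_0e^{-\delta R}\Delta+\ell^{-2}(1-C_0S(\sigma))+O(\ell^{-3}+\Delta/\ell).
\end{equation}
Let $B=\alpha\eta e^{\theta z}\chi$. For each choice of sign, take
\[
m=\mp\frac{C_0\eta}{2D\pi^2},\qquad y=x+k\pm\eta,\qquad U^\pm(t,x)=\big((V\pm B)(t,y)\vee0\big)\wedge1 .
\]
Let $\bar x(t)$ be the value of $x$ at which $z=R$. There $B\ge1$, so $U^+=1$ and $U^-=0$. Also $U^-=0$ for $x\le0$, because $w(y)=0$.

Add $\eta$ times \eqref{Dchi} to $\pm$ the identity of Lemma \ref{resid}. The terms in $S$ cancel, and we obtain
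\begin{multline*}
\frac{\pm(\partial_tV-\mathcal AV+N(V))+(\partial_t-\mathcal A)B}{\alpha e^{\theta z}}\\
\ge\mp D\zeta(y-k)+\eta\big(c_0e^{-\delta R}\Delta+\ell^{-2}\big)+O(\ell^{-3}+\Delta/\ell).
\end{multline*}
With the upper sign, $\zeta(y-k)=0$ for $x>0$. So for either sign the right side is nonnegative on $0<x<\bar x$ once $\ell\ge\ell_0(M_0,\eta,R)$.

The map $(f_i)\mapsto1-\prod(1-f_i)$ is $1$-Lipschitz in each coordinate on $[0,1]$, and $|U^\pm-V|\le B$. Hence, wherever $0<V\pm B<1$,
\[
\pm\mathcal RU^\pm\ge\pm(\partial_tV-\mathcal AV+N(V))+(\partial_t-\mathcal A)B\ge0 .
\]
At the remaining points $U^+=1$ or $U^-=0$ respectively, and $\pm\mathcal RU^\pm\ge0$ follows from the definition of $\mathcal R$.

Fix $t_0$ such that $L(t_0)\ge\ell_0+1$ for all small $|\eps|$. Then $\bar x(t_0)$ is bounded, and $U^+(t_0,\cdot)$ is bounded below by a positive constant on $(0,\bar x(t_0))$. By \eqref{small} there is a fixed $t_1$ such that $u_{t_1}\le U^+(t_0,\cdot)$ for all small $|\eps|$.

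Along the sequence of the proposition, a bounded shift of $t$ changes $L(t)$ by $o(1)$. In particular $\bar x\le\beta$ and $|\eps|\ell^2\le M_0+1$ up to time $t+t_0$, eventually. Lemma \ref{comp} gives
\[
U^-(t+t_0,x)\le u_t(x)\le U^+(t+t_0-t_1,x),
\]
each inequality holding below the corresponding $\bar x$. In both bounds, $e^{\theta z}$ equals $e^{\theta(x+k-L(t))}$ up to a factor in $[e^{-C\eta},e^{C\eta}]$, with $C$ independent of $\eta$ and $R$.

Part 1 now follows from the last assertion of Lemma \ref{resid}, because $\chi\le C_0$ and $DW_*(x_0-2\eta)\le w(x_0+k\pm\eta)\le DW_*(x_0+2\eta)$. For part 2, note that $\ell S(y/\ell)=\beta S(x/\beta)+O(1)$. The points $x\ge\bar x$ are within a bounded distance of $\beta$, and there $0\le u_t\le1$ is enough. \qed

\subsubsection{Proof of Lemma \ref{resid}}

Write $\omega_0=\omega_0(y)$ and $\omega_1=\omega_1(z)$. Expanding the product gives
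\[
\frac V{\alpha e^{\theta z}}=(\ell-y+\omega_1)(y+\omega_0)\frac J\ell=H+\omega_0+\omega_1+E,
\]
where
\[
H=\ell\sigma(1-\sigma)J,\qquad E=\omega_0\big((1-\sigma)J-1\big)+\omega_1(\sigma J-1)+\omega_0\omega_1J/\ell .
\]
On the whole line, $|(1-\sigma)J-1|\le C(1+|y|)/\ell$ and $|\sigma J-1|\le C(1+|z|)/\ell$. The bounds on $\omega_0$ and $\omega_1$ then give $|E|+|\partial_yE|=O(\Delta/\ell)$ and $\partial_tE=O(\Delta/\ell^2)$ on $\mathbb R$. The last sentence of the lemma follows.

\emph{The boundary terms.} Since $\Delta*\varpi\le C\Delta$, \eqref{gen} gives $\G E=O(\Delta/\ell)$. As $\ell'$ and $\eps$ are $O(\ell^{-2})$, \eqref{layers} yields
\begin{equation}\label{e1}
\mathcal D(\omega_0+\omega_1+E)=-D\zeta(y-k)-\alpha^{-1}e^{-\theta z}N(\Phi)(z)+O(\Delta/\ell).
\end{equation}

\emph{The interior term.} For $\sigma\in[-1/2,3/2]$ we have $H=\ell S+AS$. Use \eqref{taylor}, \eqref{ell} and $S''=-\pi^2S$. Up to errors $O(\ell^{-3})$,
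\begin{align*}
\partial_tH&=\mu\ell^{-2}(S-\sigma S'),\\
-\theta(\ell'+\eps)H&=-D\pi^2\ell^{-1}S-\ell^{-2}\big[D\pi^2AS+(2mD\pi^2+\tfrac32\mu)S\big],\\
-\eps\,\partial_yH&=-\eps S',\\
-\G H&=D\pi^2\ell^{-1}S-\ell^{-2}\big[D(AS)''+kD\pi^2S'\big].
\end{align*}
Their sum is
\[
-\ell^{-2}\big[(2mD\pi^2+\tfrac12\mu+DA'')S+(2DA'+\mu\sigma+\eps\ell^2+kD\pi^2)S'\big].
\]
By \eqref{A}, the coefficient of $S'$ vanishes and $DA''=-\mu/2$. Thus
\begin{equation}\label{e2}
\mathcal DH=-2mD\pi^2\ell^{-2}S+O(\ell^{-3}).
\end{equation}
This cancellation is the reason for the term $3/(2L)$ in \eqref{ode}.

\emph{The nonlinear term.} We have $|wJ/\ell-1|\le C(1+|z|)/\ell$ on $\mathbb R$. Hence, for $z\le R$,
\[
V\vee\Phi(z)\le Ce^{(\theta-\delta)z},\qquad|V-\Phi(z)|\le C\ell^{-1}e^{(\theta-\delta)z}.
\]
In particular $0\leq V\le\Phi(R)+O(1/\ell)<1$ for large $\ell$. By \eqref{lip},
\begin{equation}\label{e3}
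e^{-\theta z}|N(V)(y)-N(\Phi)(z)|\le C\ell^{-1}e^{(\theta-2\delta)z}=O(\Delta/\ell).
\end{equation}
Combining \eqref{e1}, \eqref{e2} and \eqref{e3} proves the lemma. \qed

\subsection{Proofs of the lemmas of Section 2}

\subsubsection{Proof of Lemma \ref{comp}}

Start from height $x$. Freeze each fragment, together with its clock, at the first time $r$ at which its height leaves $(0,\bar x(t-r))$. An upward exit occurs exactly on the boundary. For $r\le t-t_0$, let $\Pi_r$ be the product of $1-U(t-r_i,x_i)$ over all fragments, frozen or active, where $r_i$ and $x_i$ are their clocks and heights.

The number of active fragments is bounded, by conservation of mass. A dislocation creates a second active fragment only if $s_2>e^{-\max\bar x}$, which happens at a finite rate. The assumptions on $f$ show that any dislocation changes $\Pi$ by $O(1-s_1)$. So $\Pi$ has integrable variation. By the chain rule for paths of finite variation and the compensation formula, its drift is
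\[
\sum_{i\text{ active}}\mathcal RU(t-r,x_i)\prod_{j\ne i}\big(1-U(t-r_j,x_j)\big).
\]
The truncation adds no term, since the derivative of a function of finite variation vanishes a.e.\ on each of its level sets.

In case 1, $\Pi$ is a supermartingale, and $\Pi_{t-t_0}=1$ when no good fragment remains. Hence $1-u_{t-t_0}(x)\le1-U(t,x)$.

In case 2, $\Pi$ is a submartingale. If a fragment was frozen on the upper boundary, then $\Pi_{t-t_0}=0$. Otherwise every good fragment is active. In both cases $\Pi_{t-t_0}\le\prod_{i\text{ good}}(1-u_{t_1}(x_i))$. Taking expectations gives $1-U(t,x)\le1-u_{t-t_0+t_1}(x)$. \qed

\subsubsection{Proof of Lemma \ref{spec}}

1) For $y>x$, use \eqref{exit}. Otherwise pick $j\in(0,\beta)$ in the support of $\Lambda$. By \eqref{res}, the occupation density from $x$ is positive on $(x,\beta)$. Let $\eta>0$. The compensation formula shows that, with positive probability, $Y$ jumps from near $x\vee j$ into $(0,(x-j)^++\eta)$ before $T$. Finitely many such steps bring $Y$ into $(0,y)$, from where it can rise to $y$.

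2) and 3) Write $W_q=W^{(-q)}$ and let $0\le q<\rho$; note that $\rho>0$ since $W(\beta)>0$. By \eqref{exit}, $W_q>0$ on $[0,\beta]$, so $\rho_y\ge\rho$ for $y\le\beta$. The strong Markov property in \eqref{exit} also gives
\begin{equation}\label{pos}
W_q(x)\ge c(x,y)W_q(y).
\end{equation}
We have $\tau>0$ a.s., because $\xi_t/t\to0$ as $t\to0$. A path from $x$ that reaches $\beta$ without returning to $x$ stays above $x$. Splitting \eqref{exit} at $\tau$, with $f(q)=\bE_x[e^{q\tau};\tau<T]$, we get
\[
\frac{W_q(x)}{W_q(\beta)}=f(q)\frac{W_q(x)}{W_q(\beta)}+\frac1{vW_q(\beta-x)},\qquad\text{so}\qquad
1-f(q)=\frac{W_q(\beta)}{vW_q(x)W_q(\beta-x)} .
\]
Thus $f<1$ on $[0,\rho)$. By part 1, $f(q)\to\infty$ as $q\to\infty$, so $\rho<\infty$. Let $q\uparrow\rho$ in \eqref{pos}, with $y$ so small that $W_\rho(y)>0$. This gives $W_\rho(x)>0$ for every $x\in(0,\beta)$, and then $f(\rho)=1$. Finally,
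\[
\bE_x\int_0^{\tau\wedge T}e^{qt}dt=(1-f(q))\,\bE_x\int_0^Te^{qt}dt .
\]
The factor $1-f(q)$ cancels the denominator $W_q(\beta)$ in \eqref{res}. The right side therefore extends analytically across $\rho$, and Landau's theorem gives the exponential moment.

4) For $q\ge0$, \eqref{exit} and the Markov property give
\[
W^{(q)}(x)=\bE_x[e^{-qt}W^{(q)}(Y_t);t<T]+W^{(q)}(\beta)\,\bE_x[e^{-qT};T\le t,Y_T=\beta].
\]
Both sides are entire in $q$, and $q=-\rho$ gives $P_t\varphi=e^{\lambda t}\varphi$. The killed processes $Y$ and $\beta-Y$ are dual with respect to Lebesgue measure \cite[Theorem II.5]{B96}, which gives the identity for $\hat\varphi$. If $P_tf=e^{\lambda t}f$ a.e., put $\tilde f=e^{-x}f$, multiply by $e^{-vt}$ and integrate in $t$. By \eqref{res}, $\tilde f=cW-\rho W*\tilde f$ a.e.\ for some constant $c$. The only bounded solution of this Volterra equation is $cW^{(-\rho)}$. \qed

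\subsection{Proofs of the lemmas of Section 3}

\subsubsection{Proof of Lemma \ref{wave}}

For $y>0$, let $\Omega_y$ be the event that no height ever reaches $y$. The maximal inequality for the martingale $\sum_ie^{\theta X_i(t)}$ gives $\PP(\Omega_y^c)\le e^{-\theta y}$. By size-biasing and optional stopping,
\[
\EE\Big[\sum_i(y-X_i(t))e^{\theta X_i(t)};\Omega_y\Big]\le\bE_0^*\Big[y-Y_t;\sup_{r\le t}Y_r<y\Big]=y .
\]
Fatou's lemma gives $\EE[Z;\Omega_y]\le y$. Taking $y=|z|$, we get $\Phi_0(z)\le(1+|z|)e^{\theta z}$ for $z<0$.

Put $\phi=e^{-\theta z}\Phi_0$ and $n=e^{-\theta z}N(\Phi_0)>0$, so that $\G\phi=n$. By \eqref{lip}, $n(z)=O(e^{\gamma z})$ as $z\to-\infty$ for small $\gamma>0$. The same holds for $f=\vm^{-1}\sum_{j\ge0}n*\varpi^{*j}$, since $\int e^{-\gamma r}\varpi(dr)<1$. By \eqref{gen}, the positive continuous function $f-\phi'$ is invariant under convolution with $\varpi$.

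Since $\varpi$ has a density, Deny's theorem \cite{Deny} says that such a function is a mixture of exponentials $e^{cz}$ with $\int e^{-cr}\varpi(dr)=1$. Only $c=0$ qualifies. So $\phi'=-A_1+f$ for a constant $A_1>0$, and $\phi(z)=-A_1z+A_0+O(e^{\gamma z})$ at $-\infty$. Take $\Phi(z)=\Phi_0(z+A_0/A_1)$ and $\alpha=A_1e^{\theta A_0/A_1}$. The bounds at $+\infty$ hold because $\phi$ is positive and $-A_1\le\phi'\le0$. \qed

\subsubsection{Proof of Lemma \ref{eig}}

We have $\psi(\bar p+z)=\Psi(z)+\eps z+\theta\eps-v$. For $q\le v-\theta\eps$, the function $e^{-\bar px}W^{(-q)}(x)$ is thus a scale function of nonnegative index of the tilted process, and so it is positive. For $q=v-\theta\eps+D\omega^2$ with $\omega>0$, put $h_\omega(x)=De^{-\bar px}W^{(-q)}(x)$. Its Laplace transform is $D/(\Psi(z)+\eps z+D\omega^2)$, whence
\begin{equation}\label{volt}
h_\omega=DW_*-\eps\,h_\omega*dW_*-\omega^2h_\omega*(DW_*).
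\end{equation}
The function $S_\omega(x)=\sin(\omega x)/\omega$ satisfies $S_\omega=\mathrm{id}-\omega^2S_\omega*\mathrm{id}$. Let $\omega\le4/\beta$ and $d(x)=\sup_{[0,x]}|h_\omega-S_\omega|$. Subtract the two equations, and use $DW_*-\mathrm{id}=O(1)$ and $|S_\omega|\le\beta$. For $x\le\beta$ this gives
\[
d(x)\le C+C\beta^{-1}d(x)+C\beta^{-1}\int_0^xd(r)\,dr .
\]
By Gronwall's lemma, $d(\beta)=O(1)$. The first zero of $\omega\mapsto h_\omega(\beta)$ is therefore $\omega_*=\pi/\beta+O(\beta^{-2})$. Since $\lambda=\theta\eps-D\omega_*^2$ and $h=h_{\omega_*}$, the two estimates follow. The limit of $h(x_0)$ follows from \eqref{volt}. \qed

\subsubsection{Proof of Lemma \ref{corr}}

Both $\Psi(\delta)$ and $\Psi(-\delta)$ are positive. Choose $c_1>1$ with $\int_{\{e^{\delta j}>c_1\}}e^{\delta j}\Lambda_*(dj)\le\Psi(-\delta)/2$. Then $\G(c_1\wedge e^{-\delta\cdot})(y)\ge\frac12\Psi(-\delta)e^{-\delta y}$ for $y\ge0$. For an integer $n$, let
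\[
\chi(y)=c_1+3-(c_1\wedge e^{-\delta y})-e^{\delta(y-\ell-R)}+\cos(2\pi ny/\ell).
\]
On $y\le\ell+R$ it takes values in $[1,c_1+4]$. For $0\le y\le\ell+R$, both $\partial_y\chi$ and $\partial_\ell\chi$ are $O(\Delta+\ell^{-1})$. Put $2c_0=\min(\Psi(-\delta)/2,\Psi(\delta))$ and $M'=(\theta+1)M(c_1+4)$. By \eqref{taylor},
\[
-\G_\eps\chi-M\ell^{-2}\chi\ge2c_0e^{-\delta R}\Delta+\ell^{-2}\big(4\pi^2n^2D\cos(2\pi n\sigma)-M'\big)+O(\ell^{-3}+\ell^{-2}\Delta).
\]
Choose $n$ with $4\pi^2n^2D>M'+2$. The cosine equals $1$ at $\sigma=0$ and $\sigma=1$, and $S>0$ in between. So there is $C_0\ge c_1+4$ such that
\[
4\pi^2n^2D\cos(2\pi n\sigma)-M'\ge2-C_0S(\sigma)\quad\text{on }[0,1].
\]
On $[1,1+R/\ell]$ this holds up to $o(1)$. For large $\ell$ the error terms are absorbed. \qed

\section{Comparison of regimes}

\noindent\emph{Proof of Corollary \ref{cor}.} For $\eps=0$, equation \eqref{ode} integrates to
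\begin{equation}\label{cubic}
\tfrac13\theta L^3-\tfrac34L^2=D\pi^2t+\text{const}.
\end{equation}

1) Lemma \ref{eig} gives $\rho-\vm=D\pi^2\beta^{-2}+O(\beta^{-3})$. So $\beta^3(\rho-v)\to\infty$, and Theorem \ref{wide} applies to every sequence. Let $t$ grow fast enough for Theorem \ref{fixed} to apply as well. We obtain
\[
K\sim\Gamma(a)\exp\{-\theta\beta+(\rho-v)t_\beta\},
\]
uniformly over a period in the lattice case. By \eqref{cubic}, $t_\beta=\theta\beta^3/(3D\pi^2)+O(\beta^2)$, so the exponent is $-2\theta\beta/3+O(1)$.

2) By \eqref{cubic}, $\theta L(t)=(3\pi^2\theta^2Dt)^{1/3}+\frac34+o(1)$. Apply Theorem \ref{wide} with $b=\infty$.

3) For $\eps>0$, $L(t)$ increases to $L_\infty=\pi\sqrt{D/(\theta\eps)}$. Given $\eps_n\downarrow0$, choose $t_n\ge n$ so large that $L_\infty-L(t_n)\le1/n$ and that $u_{t_n}(x_0)$ is within $e^{-\theta L_\infty}/n$ of $\lim_tu_t(x_0)$. Theorem \ref{wide} along this sequence gives the result. \qed

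\end{document}
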